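\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\epf}{\hfill\hbox{\rule{3pt}{6pt}}\medskip}

\begin{document}

\title{A short proof of an inequality for the second largest and smallest
eigenvalue of a distance-regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koolen, Park and Yu proved that a distance-regular graph of diameter $D\geq 2$
satisfies $(\theta_1+1)(\theta_D+1)\leq -b_1$, with equality exactly when $D=2$.
By counting closed walks of length at most three, we write the difference of the
two sides as a sum of $D-2$ positive terms. This gives the inequality and its
case of equality in one step.
\end{abstract}

\section{Introduction}

Koolen, Park and Yu \cite[Theorem 3.6]{KPY} proved that the distinct eigenvalues
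$k=\theta_0>\theta_1>\cdots>\theta_D$ of a distance-regular graph of diameter
$D\geq 2$ satisfy
\begin{equation}\label{kpy}
(\theta_1+1)(\theta_D+1)\leq -b_1,
\end{equation}
and that equality characterizes $D=2$. (The notation is explained in Section 2.)
They treat $D=2$, $D=3$ and $D\geq4$ separately, using interlacing, the sign
changes of a standard sequence, and a criterion for $\theta_2=-1$. The simplest
earlier proof we know is due to Suda \cite[Lemma 2.1 and Theorem 2.2]{Suda}. He
passes from the intersection matrix to a tridiagonal matrix with eigenvalues
$\theta_1,\ldots,\theta_D$, uses the strict interlacing of the eigenvalues of its
leading principal submatrices, and finishes with a lemma comparing two quadratic
polynomials.

In this paper we obtain (\ref{kpy}) by summing the polynomial
$(t-k)(t-\theta_1)(t-\theta_D)$ over the spectrum (Theorem \ref{main}). No
auxiliary matrix, interlacing or case distinction is needed. The result is an
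exact formula for the gap in (\ref{kpy}), so equality requires no separate
argument.

Summing a polynomial of known sign over a spectrum is a standard device.
Juri\v{s}i\'{c} and Koolen \cite{JK} used it with a quadratic, for a local graph,
to reprove the fundamental bound of Juri\v{s}i\'{c}, Koolen and Terwilliger.
Closest to our argument is that of Abiad, De Bruyn, D'haeseleer and Koolen
\cite[Section 2.2]{ABDK}. For a connected regular graph that is not complete
multipartite, they bound the second largest and the smallest eigenvalue
separately by the roots of an auxiliary quadratic. They do so by summing two
cubics, each with a double root, with the same walk counts that we use. For such
graphs (\ref{kpy}) can also be deduced from their two bounds, by evaluating the
quadratic at $-1$. Our simplification lies in taking a single cubic whose roots
are the eigenvalues $k$, $\theta_1$, $\theta_D$ themselves.

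Section 2 fixes the notation and records the walk counts. Section 3 contains the
proof, followed by two remarks on which it does not depend.

\section{Definitions and preliminaries}

Graphs are finite and simple, and our terminology is that of \cite{bcn}. Let
$\Gamma$ be a connected graph with $v$ vertices, diameter $D\geq 2$ and adjacency
matrix $A$. It is {\em distance-regular} if, whenever two vertices $x$ and $y$
are at distance $i$, the numbers $c_i$, $a_i$ and $b_i$ of neighbors of $y$ at
distance $i-1$, $i$ and $i+1$ from $x$ depend on $i$ alone. In that case every
vertex has $k=b_0$ neighbors, adjacent vertices have $a_1$ common neighbors, and
$$b_1=k-a_1-1.$$
The matrix $A$ then has exactly $D+1$ distinct eigenvalues
$k=\theta_0>\theta_1>\cdots>\theta_D$ (see \cite[p.~128]{bcn}). We write
$m_i\geq1$ for the multiplicity of $\theta_i$.

The following lemma is well known.

\begin{lemma}\label{walks}
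For a distance-regular graph as above, the sum $\sum_{i=0}^D m_i\theta_i^{\,j}$
equals $v$, $0$, $vk$, $vka_1$ for $j=0,1,2,3$, respectively.
\end{lemma}
\pf The sum is the trace of $A^j$, which counts the closed walks of length $j$.
The numbers of closed walks of length $0,1,2,3$ starting at a given vertex are
$1$, $0$, $k$, $ka_1$.
\epf

\section{The inequality}

We now prove the theorem of Koolen, Park and Yu, together with the formula for
the gap.

\begin{theorem}\label{main}
Let $\Gamma$ be a distance-regular graph on $v$ vertices with diameter $D\geq2$,
whose distinct eigenvalues $k=\theta_0>\theta_1>\cdots>\theta_D$ have
multiplicities $m_0,\ldots,m_D$. Then
\begin{equation}\label{gap}
-b_1-(\theta_1+1)(\theta_D+1)
=\frac{1}{vk}\sum_{i=2}^{D-1}
m_i(k-\theta_i)(\theta_1-\theta_i)(\theta_i-\theta_D).
\end{equation}
In particular, $(\theta_1+1)(\theta_D+1)\leq -b_1$, with equality if and only if
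$D=2$.
\end{theorem}
\pf Put $f(t)=(k-t)(\theta_1-t)(t-\theta_D)$. The coefficients of $t^3$, $t^2$
and $t^0$ in $f$ are $1$, $-(k+\theta_1+\theta_D)$ and $-k\theta_1\theta_D$. By
Lemma \ref{walks} the linear term contributes nothing to the following sum, and
\begin{align*}
\frac1{vk}\sum_{i=0}^D m_if(\theta_i)
&=a_1-(k+\theta_1+\theta_D)-\theta_1\theta_D\\
&=-b_1-(\theta_1+1)(\theta_D+1).
\end{align*}
The terms with $i=0,1,D$ vanish, which gives (\ref{gap}). Each of the $D-2$
remaining terms is positive, because $k>\theta_1>\theta_i>\theta_D$ for
$2\leq i\leq D-1$. So the right side of (\ref{gap}) is zero if $D=2$ and positive
if $D\geq3$.
\epf

\noindent
{\bf Remark.} An antipodal distance-regular $r$-cover of diameter three has
$v=r(k+1)$, $\theta_2=-1$ and $m_2=k$. With $P=(\theta_1+1)(\theta_3+1)$, formula
(\ref{gap}) reads $-b_1-P=-P/r$. This recovers the value $P=-b_1r/(r-1)$, which is
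used in \cite{KPY} to show that (\ref{kpy}) cannot be improved for $D=3$.

\medskip
\noindent
{\bf Remark.} The same computation proves Suda's extension of (\ref{kpy}) to
regular graphs \cite[Theorem 3.1]{Suda}. Let $\Gamma$ be connected, non-complete
and $k$-regular, with distinct eigenvalues $k=\theta_0>\theta_1>\cdots>\theta_d$,
so that $d\geq2$. Let $\lambda(x)$ be the average valency of the subgraph induced
on the neighbors of a vertex $x$, so that $(A^3)_{xx}=k\lambda(x)$. The polynomial
$f(t)=(k-t)(\theta_1-t)(t-\theta_d)$ is nonnegative on the spectrum. Hence $f(A)$
is positive semidefinite, and
$$0\leq \frac1k f(A)_{xx}=-(k-\lambda(x)-1)-(\theta_1+1)(\theta_d+1).$$
Equality holds for every $x$ exactly when $f(A)$ has trace zero, that is, when
$d=2$. For a connected regular graph this is equivalent to strong regularity
\cite[Section 10.2]{GR}.

\end{document}
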